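\documentclass[oneside]{amsart}

\usepackage[hmarginratio={1:1}]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks,allcolors=blue!50!black]{hyperref}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\Cat{\mathcal{C}at}
\newcommand\CC{\mathcal{C}}
\newcommand\defword[1]{\textbf{#1}}
\newcommand\El{\operatorname{El}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\id{\mathrm{id}}
\newcommand\iso{\mathrm{iso}}
\newcommand\Mon{\operatorname{Mon}}
\newcommand\pow{\mathcal{P}}
\newcommand\s{\mathrm{S}}
\newcommand\Set{\mathbf{Set}}
\newcommand\Sm{\mathbf{DOF}_{\mathrm{S}}}
\newcommand\Sub{\operatorname{Sub}}
\newcommand\SubS{\operatorname{Sub}_{\mathrm{S}}}
\newcommand\tto{\rightarrowtail}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{propn}[defn]{Proposition}
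\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}

\title{DOF classifiers are internal topoi: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Helfer's theorem that a plentiful discrete opfibration (DOF) classifier in a 2-topos is an internal elementary 1-topos.
  The smallness axiom for the monomorphism fibration is used once, to show that the elements of a ``power set'' are exactly the subobjects.
  The membership relation, its universal property and its stability under base change then come from a single application of the Yoneda lemma.
  No theory of setoidal opfibrations or of their collapses is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
An \emph{elementary 2-topos} is a 2-category $\CC$ that resembles the 2-category $\Cat$ of large categories.
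In particular, it contains an object $\s$ that resembles the category of sets.
In Weber's formulation \cite{Web07}, this object carries a discrete opfibration (DOF) $p \colon \s_* \to \s$, modelled on the functor $\Set_* \to \Set$ that forgets base points, and the pullbacks of $p$ are regarded as the DOFs with small fibres.

Helfer \cite{Hel24} calls $\s$ \emph{plentiful} if the small DOFs satisfy three closure conditions, which correspond roughly to the axioms of separation, union and power set.
The main theorem of that paper \cite[Theorem~5.4.6]{Hel24} says that in a 2-category with cores and suitable finite limits (a \emph{corepita} 2-category), every plentiful $\s$ is an \emph{internal elementary topos}.
That is, the categories $\CC(U,\s)$ have finite limits, stably in $U$, and as $U$ ranges over the groupoids in $\CC$ they have power objects, again stably.

Our purpose is to give a simpler proof of this result (Theorem~\ref{thm:main}).
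We start from the definitions and assume nothing beyond the Yoneda lemma and the elementary properties of pullbacks.

\subsection{The power set functor}
The third closure condition is the one that takes some work to use.
In $\Cat$, it concerns the groupoid $M$ of injections between sets, and says that the square
\[
  \begin{tikzcd}
    M \ar[r, "\chi"] \ar[d, "\mathrm{cod}"'] & \Set_* \ar[d, "p"]\\
    \Set^\iso \ar[r, "\pow"] & \Set
  \end{tikzcd}
\]
is a bipullback.
Here $\chi$ takes an injection $R \tto A$ to the power set $\pow A$, pointed by the image of $R$.
The square is not a strict pullback, since many injections have the same image.

In \cite{Hel24}, this discrepancy is handled inside $\CC$.
The left-hand morphism is shown to be a \emph{setoidal opfibration} and is collapsed to an equivalent DOF.
The universal monomorphism is carried over to that DOF along a suitably adjusted quasi-inverse, and a computation with 2-cells gives its universal property.
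From it one builds a membership relation, checks that classifying morphisms exist and are unique, and finally checks that the construction is compatible with base change.

We instead take the quotient outside $\CC$, where it is just the passage from monomorphisms to subobjects.
Composition with $\chi$ is strictly natural, and the bipullback property says directly that it induces a bijection from subobjects to elements of the power set: fullness gives injectivity, and essential surjectivity gives surjectivity.
For a small DOF $A$ over a groupoid $U$, this produces a small DOF $P$ over $U$ and a natural bijection
\[
  \Hom_U(X,P) \cong \{\text{small subobjects of } X \times_U A\}.
\]
We obtain it for \emph{all} groupoids $X$ over $U$, whether or not $X \to U$ is a DOF.
In this form, the universal property passes formally to every base change of $P$, so that existence and stability of power objects are proved together.

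As a result, we need nothing corresponding to \S2.4 or to Proposition~2.5.6 of \cite{Hel24}.
The work of Propositions~5.3.1, 5.4.4 and~5.4.5 and Theorem~5.4.6 there is done by the two short proofs in \S\S\ref{subsec:pow}--\ref{subsec:power-objects}.

\subsection{Related work}
The only earlier proof of the theorem that we know is the one in \cite{Hel24}; the theorem is applied to set-theoretic universes in the sequel \cite{Hel26}.
We take the definitions and the candidate for the power object from \cite{Hel24}.
Our treatment of finite limits is also a condensed form of the one given there (Proposition~2.3.4 and \S5.2).
The functor $\El$ of \S\ref{subsec:el} is Weber's \cite[\S4]{Web07}.
As is noted in \cite{Hel24}, closure conditions on small DOFs, and the question whether $\s$ is a topos, were also considered by Shulman \cite{Shu12}.

The last step of our proof follows a pattern familiar from algebraic set theory \cite{JM95}.
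There, families of small subobjects indexed by an arbitrary class are representable, and a power set axiom then makes the small objects into a topos; see \cite{ABSS14}.
In our setting the groupoids play the part of the classes.
The same idea underlies B\'enabou's notion of a well-powered fibration, and the fact that a category with finite limits is a topos just when its codomain fibration is well-powered; see \cite{Str18}.
We use no results from these sources.
What we add is the observation that Helfer's axiom yields such a representability statement directly.

\section{Preliminaries}
We fix a strict 2-category $\CC$, with underlying category $\abs\CC$, and recall the notions from \cite{Hel24} that enter into the theorem.

As in that paper, composites are written from left to right, so that $x \colon X \to U$ followed by $a \colon U \to Y$ is $xa$.
Whiskering is written in the same way, and $\alpha \cdot \beta$ is the vertical composite ``$\alpha$, then $\beta$''.
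Precomposition with $f$ is denoted by $f^*$, as is pullback of subobjects along $f$.
We write $\Hom_U$ for the hom-sets of the slice category $\abs\CC/U$.

\subsection{Limits}\label{subsec:limits}
A commutative square is a \defword{strict pullback} if every $\CC(X,-)$ takes it to a pullback of categories.
A square
\[
  \begin{tikzcd}
    M \ar[r, "h"] \ar[d, "q"'] & E \ar[d, "p"]\\
    B \ar[r, "g"] & Z
  \end{tikzcd}
\]
with an invertible 2-cell $\theta \colon hp \to qg$ is a \defword{bipullback} if, for every $X$, the \defword{comparison functor} $m \mapsto (mh, mq, m\theta)$ is an equivalence from $\CC(X,M)$ to the following category.
Its objects are the triples $(e,b,\gamma)$ with $e \colon X \to E$, $b \colon X \to B$ and $\gamma \colon ep \to bg$ invertible.
A morphism $(e,b,\gamma) \to (e',b',\gamma')$ is a pair of 2-cells $\eta \colon e \to e'$, $\beta \colon b \to b'$ with $(\eta p) \cdot \gamma' = \gamma \cdot (\beta g)$.

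\subsection{Groupoids}\label{subsec:groupoids}
An object $U$ is a \defword{groupoid} if all 2-cells between morphisms into $U$ are invertible.
A morphism $a \colon X \to Y$ is an \defword{arrow-wise iso} if $\alpha a$ is invertible for every 2-cell $\alpha$ between morphisms into $X$.
A \defword{core} of $Y$ is a morphism $i \colon Y^\iso \to Y$, composition with which identifies each $\CC(X,Y^\iso)$ with the category of arrow-wise isos $X \to Y$ and invertible 2-cells.

Every morphism out of a groupoid is an arrow-wise iso.
So \emph{when $X$ is a groupoid, we may identify $\CC(X,Y^\iso)$ with the maximal subgroupoid of $\CC(X,Y)$}, and we do so without change of notation.
This identification commutes with precomposition by morphisms of groupoids.

The 2-category $\CC$ is \defword{corepita} if it has cores, a strict terminal object, strict arrow objects and strict pullbacks of isofibrations.

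\subsection{DOFs}
A morphism $p \colon E \to B$ is a \defword{DOF} if, for each $e \colon X \to E$ and each 2-cell $\beta \colon ep \to b$, there is exactly one 2-cell $\eta$ with domain $e$ such that $\eta p = \beta$.
We call $\eta$ the \defword{lift} of $\beta$ at $e$, and denote its codomain by $e * \beta$.
Uniqueness of lifts gives
\begin{equation}\label{eq:action}
  e * \id = e, \qquad
  e * (\beta \cdot \beta') = (e * \beta) * \beta', \qquad
  y(e * \beta) = (ye) * (y\beta) \quad \text{for } y \colon Y \to X.
\end{equation}
The following facts are standard.

\begin{lem}\label{lem:dofs}
  \leavevmode
  \begin{enumerate}[(i)]
  \item A strict pullback of a DOF is a DOF.
  \item If $g$ and $fg$ are DOFs, then so is $f$.
  \item If $p \colon E \to B$ is a DOF and $\eta p$ is invertible, then so is $\eta$.
    In particular, $p$ is an isofibration, and $E$ is a groupoid whenever $B$ is.
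  \end{enumerate}
\end{lem}

\begin{proof}
  (i) For the pullback of $p \colon E \to B$ along $g \colon C \to B$, a lift of $\beta$ at $(c,e)$ is a pair $(\beta,\eta)$ in which $\eta$ is a lift of $\beta g$ at $e$.

  (ii) Let $\beta$ have domain $ef$.
  As $g$ is a DOF, a 2-cell $\eta$ with domain $e$ satisfies $\eta f = \beta$ if and only if $\eta fg = \beta g$, and the latter equation has exactly one solution.

  (iii) Let $\zeta$ be the lift of $(\eta p)^{-1}$ at the codomain of $\eta$.
  Then $\eta \cdot \zeta$ lifts an identity, so it is an identity.
  Hence $\zeta \cdot \eta$ is defined, and is an identity for the same reason.
\end{proof}

\subsection{Internal topoi and the monomorphism fibration}\label{subsec:mon}
For an object $A$ of a category with finite limits, let $\Sub(A)$ be the set of its subobjects.
A \defword{power object} of $A$ is an object $P$ with a subobject $\epsilon \in \Sub(P \times A)$ such that
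\[
  \Hom(X,P) \to \Sub(X \times A), \qquad g \mapsto (g \times A)^* \epsilon
\]
is bijective for all $X$ \cite[IV.1]{MM94}.
Such a pair $(P,\epsilon)$ is unique up to isomorphism.

\begin{defn}
  An object $Y \in \CC$ \defword{has finite limits} if all the categories $\CC(U,Y)$ have finite limits and all the functors $f^* \colon \CC(U,Y) \to \CC(V,Y)$ preserve them.
  It is an \defword{internal elementary topos} if, in addition, $\CC(U,Y)$ has power objects whenever $U$ is a groupoid, and $f^*$ preserves them whenever $f \colon V \to U$ is a morphism of groupoids.
\end{defn}

A monomorphism in $\CC(X,Y)$ is \defword{stable} if every $f^*$ takes it to a monomorphism.
A \defword{monomorphism object} for $Y$ consists of morphisms $\partial_0,\partial_1 \colon \Mon(Y) \to Y$ and a 2-cell $\partial \colon \partial_0 \to \partial_1$, composition with which identifies each $\CC(X,\Mon(Y))$ with the full subcategory of the arrow category $\CC(X,Y)^\to$ on the stable monomorphisms.
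The \defword{monomorphism fibration} of $Y$ is the morphism $q \colon \Mon(Y)^\iso \to Y^\iso$ determined by $qi = i\partial_1$.

\section{The axioms}\label{sec:axioms}
Let $p \colon \s_* \to \s$ be a DOF, and call a morphism \defword{small} if it is a strict pullback of $p$.
By Lemma~\ref{lem:dofs}~(i), small morphisms are DOFs.
Given a strict pullback $A$ of $p$ along $a \colon U \to \s$, we write $\dot a \colon A \to U$ and $\ddot a \colon A \to \s_*$ for its projections.

One says that $p$ is a \defword{plentiful generic DOF}, and $\s$ a \defword{plentiful DOF classifier}, if the following hold \cite[Definitions~2.3.2, 2.4.7 and~2.5.7]{Hel24}.
\begin{enumerate}
\item[(G)] If $A,B$ are strict pullbacks of $p$ along $a,b \colon U \to \s$, then for each $g \colon A \to B$ over $U$ there is a unique 2-cell $\alpha \colon a \to b$ with $g \ddot b = \ddot a * (\dot a \alpha)$.
\item[(D1)] A DOF that is monic in $\abs\CC$ is small.
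\item[(D2)] Small morphisms are closed under composition.
\item[(D3)] The objects $\Mon(\s)$, $\s^\iso$ and $M = \Mon(\s)^\iso$ exist, and the monomorphism fibration $q \colon M \to \s^\iso$ is a bipullback of $p$ along some morphism $\pow \colon \s^\iso \to \s$.
\end{enumerate}
Our only further assumption is:
\begin{enumerate}
\item[(P)] There is a strict pullback of $p$ along every morphism into $\s$.
\end{enumerate}
This holds whenever $\CC$ is corepita, because $p$ is an isofibration.

\section{\texorpdfstring{$\s$}{S} is an internal topos}
From now on, $p$ satisfies the axioms of \S\ref{sec:axioms}.
We write $\Sm(U)$ for the full subcategory of $\abs\CC/U$ on the small morphisms.
Unqualified pullbacks are taken in $\abs\CC$.

\subsection{Genericity in terms of elements}\label{subsec:el}
The set of \defword{elements} of a morphism $a \colon U \to \s$ is
\[
  \Gamma(a) = \{ e \colon U \to \s_* \mid ep = a \}.
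\]
Let $\El(a) \to U$ be a strict pullback of $p$ along $a$.
(We fix these pullbacks only for ease of notation; any one instance of the theorem involves finitely many.)
For $x \colon X \to U$, composition with $\ddot a$ is a natural bijection
\begin{equation}\label{eq:el}
  \Hom_U(X,\El(a)) \cong \Gamma(xa).
\end{equation}
A 2-cell $\alpha \colon a \to b$ gives maps $\Gamma(xa) \to \Gamma(xb)$, $e \mapsto e * (x\alpha)$.
By \eqref{eq:action}, these are natural in $x$ and functorial in $\alpha$.
They therefore define morphisms $\El(\alpha) \colon \El(a) \to \El(b)$ over $U$, and make $\El$ a functor.

\begin{propn}\label{propn:el}
  The functor $\El \colon \CC(U,\s) \to \Sm(U)$ is an equivalence.
  For any $f \colon V \to U$, pullbacks of small morphisms along $f$ exist and are small, and
  \[
    \El(fa) \cong V \times_U \El(a)
  \]
  over $V$, naturally in $a$.
  Thus $f^*$ corresponds to $V \times_U (-) \colon \Sm(U) \to \Sm(V)$.
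\end{propn}

\begin{proof}
  By construction, $\El(\alpha)$ is the morphism $g$ over $U$ with $g \ddot b = \ddot a * (\dot a \alpha)$.
  So (G) says that $\El$ is fully faithful, and it is essentially surjective by the definition of smallness.
  For $y \colon X \to V$, we have
  \[
    \Hom_V(X,\El(fa)) \cong \Gamma(yfa) \cong \Hom_U(X,\El(a)),
  \]
  naturally in $y$ and $a$.
  This is the universal property of $V \times_U \El(a)$.
\end{proof}

\subsection{\texorpdfstring{$\s$}{S} has finite limits}
\begin{propn}\label{propn:limits}
  Every morphism of $\Sm(U)$ is small as a morphism of $\CC$.
  The category $\Sm(U)$ has finite limits, which are also limits in $\abs\CC/U$, and $\s$ has finite limits.
\end{propn}

\begin{proof}
  A morphism $g \colon A \to B$ of $\Sm(U)$ factors through its graph:
  \[
    A \xrightarrow{\langle \id, g\rangle} A \times_U B \longrightarrow B.
  \]
  Both projections of $A \times_U B$ are small by Proposition~\ref{propn:el}.
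  The graph is a section of the first projection, so it is monic, and it is a DOF by Lemma~\ref{lem:dofs}~(ii).
  Hence $g$ is small by (D1) and (D2).

  It follows that any cospan $A \to B \leftarrow C$ in $\Sm(U)$ has a pullback in $\abs\CC$, which is small over $C$ and so, by (D2), over $U$.
  The terminal object $\id_U$ of $\abs\CC/U$ is small by (D1).
  This proves the second claim.
  The functors $V \times_U (-)$ preserve these limits, since $\Hom_V(X, V \times_U -) \cong \Hom_U(X,-)$.
  So $\s$ has finite limits by Proposition~\ref{propn:el}.
\end{proof}

For $A \in \CC$, let $\SubS(A)$ be the set of subobjects of $A$ in $\abs\CC$ that are represented by small monomorphisms.
Pullback makes $\SubS$ a presheaf on $\abs\CC$.
For $a \colon X \to \s$, the notation $\Sub(a)$ refers to subobjects in the category $\CC(X,\s)$.

\begin{cor}\label{cor:sub}
  \leavevmode
  \begin{enumerate}[(i)]
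  \item The subobjects of $A$ in $\Sm(U)$ are the elements of $\SubS(A)$.
  \item For $a \colon U \to \s$, there is a bijection $\Sub(xa) \cong \SubS(X \times_U \El(a))$, natural in the object $x \colon X \to U$ of $\abs\CC/U$.
  \end{enumerate}
\end{cor}

\begin{proof}
  (i) By Proposition~\ref{propn:limits} and (D2), the morphisms into $A$ in $\Sm(U)$ are precisely the small morphisms into $A$.
  The forgetful functor $\Sm(U) \to \abs\CC$ is faithful and preserves pullbacks, so it reflects and preserves monomorphisms.

  (ii) By (i) and Proposition~\ref{propn:el}, $m \mapsto \El(m)$ induces a bijection $\Sub(xa) \to \SubS(\El(xa))$, and $\El(xa) \cong X \times_U \El(a)$.
  It is natural because, for $y \colon Y \to X$, the morphism $\El(ym) \cong Y \times_X \El(m)$ is the pullback of $\El(m)$ along the projection $\El(yxa) \to \El(xa)$.
\end{proof}

\subsection{Universal property of \texorpdfstring{$\pow$}{P}}\label{subsec:pow}
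Axiom (D3) provides a morphism $h \colon M \to \s_*$ and an invertible 2-cell $\theta \colon hp \to q\pow$.
Let $\lambda \colon h \to \chi$ be the lift of $\theta$ at $h$, which is invertible by Lemma~\ref{lem:dofs}~(iii).
Then the square
\begin{equation}\label{eq:chi}
  \begin{tikzcd}
    M \ar[r, "\chi"] \ar[d, "q"'] & \s_* \ar[d, "p"]\\
    \s^\iso \ar[r, "\pow"] & \s
  \end{tikzcd}
\end{equation}
commutes strictly.
Its comparison functor $K \colon m \mapsto (m\chi, mq, \id)$ is isomorphic, via $(m\lambda,\id)$, to that of the given bipullback, so $K$ is an equivalence.

Since $\s$ has finite limits, all monomorphisms in $\CC(X,\s)$ are stable.
If $X$ is a groupoid, \S\ref{subsec:groupoids} and \S\ref{subsec:mon} therefore identify $\CC(X,M)$ with the groupoid of monomorphisms $m \colon r \tto a$ in $\CC(X,\s)$ and isomorphisms of arrows, in such a way that composition with $q$ is the codomain functor.
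We use the same letter for a monomorphism and for the corresponding morphism $X \to M$.
This too is compatible with precomposition by morphisms of groupoids.

\begin{propn}\label{propn:pow}
  For each groupoid $X$ and each $a \colon X \to \s$, the rule $m \mapsto m\chi$ induces a bijection
  \[
    \Sub(a) \cong \Gamma(a\pow).
  \]
  These bijections commute with precomposition by morphisms of groupoids $y \colon Y \to X$.
\end{propn}

\begin{proof}
  If $m$ has codomain $a$, then $m\chi p = mq\pow = a\pow$, so $m\chi \in \Gamma(a\pow)$.

  Two monomorphisms $m,m'$ into $a$ represent the same subobject just when there is a morphism $\mu \colon m \to m'$ in $\CC(X,M)$ with $\mu q = \id_a$.
  Given such a $\mu$, the 2-cell $\mu\chi$ lifts an identity, so $m\chi = m'\chi$.
  Conversely, if $m\chi = m'\chi$, then $K(m) = K(m')$, and since $K$ is full, the identity of this triple comes from such a $\mu$.
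  So the map is well defined and injective.

  Now let $e \in \Gamma(a\pow)$.
  Since $K$ is essentially surjective, there are a monomorphism $m' \colon r \tto a'$ and an isomorphism $(\eta,\beta) \colon K(m') \to (e,a,\id)$.
  Thus $\beta \colon a' \to a$ is invertible, and $\eta \colon m'\chi \to e$ is a lift of $\beta\pow$.
  Put $m = m' \cdot \beta \colon r \tto a$, and let $\mu = (\id_r,\beta) \colon m' \to m$.
  As $\mu q = \beta$, the 2-cell $\mu\chi \colon m'\chi \to m\chi$ is also a lift of $\beta\pow$ at $m'\chi$.
  Hence $m\chi = e$, and the map is surjective.

  The last assertion is the equation $(ym)\chi = y(m\chi)$.
\end{proof}

\subsection{Internal power objects}\label{subsec:power-objects}
\begin{thm}\label{thm:main}
  Every plentiful DOF classifier $\s$ satisfying \textup{(P)} is an internal elementary topos.
  In particular, so is every plentiful DOF classifier in a corepita 2-category.
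\end{thm}

\begin{proof}
  We know that $\s$ has finite limits.
  By Proposition~\ref{propn:el}, it remains to show that $\Sm(U)$ has power objects for each groupoid $U$, and that $V \times_U (-)$ preserves them for each morphism of groupoids $f \colon V \to U$.

  Let $a \colon U \to \s$, and put $A = \El(a)$ and $P = \El(a\pow)$.
  For \emph{any} groupoid $X$ and any $x \colon X \to U$, we obtain from \eqref{eq:el}, Proposition~\ref{propn:pow} and Corollary~\ref{cor:sub}~(ii) the bijections
  \begin{equation}\label{eq:main}
    \Hom_U(X,P) \;\cong\; \Gamma(xa\pow) \;\cong\; \Sub(xa) \;\cong\; \SubS(X \times_U A).
  \end{equation}
  They are natural on the full subcategory of $\abs\CC/U$ whose objects have groupoids as domains.
  This subcategory contains $P$, by Lemma~\ref{lem:dofs}~(iii).
  By the Yoneda lemma, \eqref{eq:main} is therefore of the form $g \mapsto (g \times_U A)^*\epsilon$ for some $\epsilon \in \SubS(P \times_U A)$.

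  Given $f \colon V \to U$ with $V$ a groupoid, let $A'$, $P'$ and $\epsilon'$ be the images of $A$, $P$ and $\epsilon$ under $V \times_U (-)$.
  Thus $\epsilon'$ is the pullback of $\epsilon$ along the projection $P' \times_V A' \to P \times_U A$.
  Every $X \in \Sm(V)$ is a groupoid, again by Lemma~\ref{lem:dofs}~(iii), and lies over $U$ by way of $f$.
  So \eqref{eq:main} applies to $X$, and gives
  \[
    \Hom_V(X,P') \;\cong\; \Hom_U(X,P) \;\cong\; \SubS(X \times_U A) \;\cong\; \SubS(X \times_V A').
  \]
  The first bijection is composition with the projection $P' \to P$, so the composite takes $g'$ to $(g' \times_V A')^*\epsilon'$.
  By Proposition~\ref{propn:limits} and Corollary~\ref{cor:sub}~(i), this says that $(P',\epsilon')$ is a power object of $A'$ in $\Sm(V)$.

  The case $f = \id_U$ shows that $(P,\epsilon)$ is a power object of $A$.
  The general case shows that $V \times_U (-)$ preserves it, and hence preserves every power object of $A$.
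\end{proof}

\begin{thebibliography}{ABSS14}

\bibitem[ABSS14]{ABSS14}
S.~Awodey, C.~Butz, A.~Simpson and T.~Streicher,
\emph{Relating first-order set theories, toposes and categories of classes},
Ann. Pure Appl. Logic \textbf{165} (2014), 428--502.

\bibitem[Hel24]{Hel24}
J.~Helfer,
\emph{Internal 1-topoi in 2-topoi},
arXiv:2407.19358 (2024).
Statement numbers refer to the revised version.

\bibitem[Hel26]{Hel26}
J.~Helfer,
\emph{Set-theoretic universes and paradoxes in 2-topoi},
arXiv:2607.28584 (2026).

\bibitem[JM95]{JM95}
A.~Joyal and I.~Moerdijk,
\emph{Algebraic set theory},
London Math. Soc. Lecture Note Ser., vol.~220, Cambridge University Press, 1995.

\bibitem[MM94]{MM94}
S.~Mac~Lane and I.~Moerdijk,
\emph{Sheaves in geometry and logic},
Universitext, Springer-Verlag, 1994.

\bibitem[Shu12]{Shu12}
M.~Shulman,
\emph{2-categorical logic},
notes on the nLab,
\url{https://ncatlab.org/michaelshulman/show/2-categorical+logic}.

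\bibitem[Str18]{Str18}
T.~Streicher,
\emph{Fibered categories \`a la Jean B\'enabou},
arXiv:1801.02927.

\bibitem[Web07]{Web07}
M.~Weber,
\emph{Yoneda structures from 2-toposes},
Appl. Categ. Structures \textbf{15} (2007), 259--323.

\end{thebibliography}

\end{document}
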